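\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Row}{Row}

\begin{document}

\title{A Short Proof of the Optimal Rate of Generalized Covering Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider codes $C$ of length $n$ over $q\geq2$ symbols such that every
$t\times n$ matrix differs in at most $\rho n$ columns from a matrix whose
rows lie in $C$.  Li, Shangguan, and Wei recently proved that, for fixed
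$t$, the least asymptotic rate of such codes is $1-H_{q^t}(\rho)$ if
$\rho<1-q^{-t}$ and zero otherwise, where $H_{q^t}$ is the $q^t$-ary
entropy function.  They also proved that linear codes reach this rate when
$q$ is a prime power.  Their two proofs are separate, one resting on
Janson's inequality and the other on a variance computation.

We derive both theorems from one short argument, which works over any
finite commutative ring and yields linear codes whose dimension is within
$O(\log n)$ of the sphere-covering bound.  For a random generator matrix,
we count the ways of writing a given sum of a center and an error, and sort
them by a subgroup of the column alphabet.  By the concavity of a function
of one variable, each subgroup contributes at most one to the expected
count.  Some code therefore covers an inverse-polynomial fraction of all
matrices, and the classical greedy step of Cohen and Frankl covers the
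rest.
\end{abstract}

\begin{IEEEkeywords}
generalized covering codes, generalized covering radius, linear codes,
codes over rings, sphere-covering bound, probabilistic method
\end{IEEEkeywords}

\section{Introduction}

The covering problem asks how few balls of a given radius suffice to cover
a metric space.  In Hamming space, the centers of such balls form a
covering code; the monograph \cite{cohen-covering-codes} surveys the theory
and its uses.  The problem is often told in terms of football pools
\cite{Hamalainen1995}: a gambler bets on $n$ matches with $q$ possible
results each, and wants to buy as few tickets as possible while being sure
that one of them has at most $r$ mistakes.

In the order-$t$ pool of Elimelech and Schwartz \cite{elimelech-schwartz},
each match is played in $t$ rounds, so the results form a $t\times n$
matrix.  The gambler may present a different ticket for each round, but a
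match counts as a mistake as soon as one of its rounds is guessed wrongly.
If $C$ is the set of tickets, the available guesses form the set $C^t$ of
matrices with all rows in $C$.  The number of mistakes that the gambler must
accept in the worst case is the $t$-th covering radius $R_t(C)$.

This parameter was first defined for linear codes by Elimelech, Firer, and
Schwartz \cite{elimelech-firer-schwartz}, who were motivated by batched
linear queries to a database.  Later work treats Reed--Muller, BCH, and
Melas codes \cite{elimelech-wei-schwartz,xiong-yip-zullo,li-xiong}, a
description in finite geometry \cite{alfarano-geometric}, and the
comparison with generalized packing radii
\cite{yu-schwartz,alfarano-packing}.  The present paper concerns the best
possible rate.

Write $\kappa_t(\rho,q)$ for the least asymptotic rate of $q$-ary codes
with $R_t(C)\leq\rho n$, and $\kappa_t^{\mathrm{Lin}}(\rho,q)$ for the same
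quantity among linear codes over $\F_q$ (see
Section~\ref{sec:preliminaries}).  Both are expressed through the $Q$-ary
entropy function
\[
H_Q(x):=x\log_Q(Q-1)-x\log_Qx-(1-x)\log_Q(1-x),
\]
with the convention $0\log_Q0=0$.  The case $t=1$ is classical, the linear
version being due to Cohen and Frankl \cite{Cohen85}.  For $t\geq2$, upper
and lower bounds on the linear rate were given in
\cite{elimelech-firer-schwartz}.  Elimelech and Schwartz
\cite{elimelech-schwartz} then found $\kappa_2(\rho,q)$, and asked about
higher orders and about linear codes.  Li, Shangguan, and Wei
\cite{li-shangguan-wei} answered both questions with the following two
theorems.

\begin{theorem}[{\cite[Theorem~1]{li-shangguan-wei}}]
\label{thm:general-rate}
Let $q\geq2$ and $t\geq1$ be integers.  Then
\[
\kappa_t(\rho,q)=
\begin{cases}
1-H_{q^t}(\rho),&0\leq\rho<1-q^{-t},\\
0,&1-q^{-t}\leq\rho\leq1.
\end{cases}
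\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{li-shangguan-wei}}]
\label{thm:linear-rate}
Let $q$ be a prime power and let $t\geq1$ be an integer.  Then
$\kappa_t^{\mathrm{Lin}}(\rho,q)=\kappa_t(\rho,q)$ for all $\rho\in[0,1]$.
\end{theorem}

Our contribution is a single short proof of both.  The alphabet in
Theorem~\ref{thm:general-rate} need not carry a field structure, but it can
always be taken to be the ring $\Z/q\Z$.  The upper bounds in the two
theorems are therefore instances of one finite-length statement.

\begin{theorem}\label{thm:ring}
Let $G_q$ be a commutative ring with identity having $q\geq2$ elements, let
$t\geq1$, and let $0<\rho\leq1-q^{-t}$.  For all large enough $n$, some
$G_q$-submodule $C$ of $G_q^n$ satisfies
\[
R_t(C)\leq\rho n
\quad\text{and}\quad
\log_q|C|\leq n\bigl(1-H_{q^t}(\rho)\bigr)+O(\log n),
\]
with an implied constant determined by $q$, $t$, and $\rho$.
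\end{theorem}

Theorem~\ref{thm:ring} also contains the finite-length bound
\cite[Theorem~11]{li-shangguan-wei}, which concerns fields and rational
$\rho$.

\subsection{Proof overview.}
Two ingredients come from earlier work.  Following
\cite{li-shangguan-wei}, we allow only errors from a balanced family
$\mathcal E_n$, in which all nonzero columns appear equally often.  As in
\cite{elimelech-firer-schwartz,li-shangguan-wei}, we begin with a random
generator matrix and finish by adding $O(\log n)$ generators, using the
averaging argument of Cohen and Frankl \cite{Cohen85}.  What we replace is
the analysis of the random code, which is the main part of the earlier
proofs.  Our analysis has two steps.  Below, $h$ is the $q^t$-ary entropy
of the relative weight of the errors.

\paragraph{The Coset Bound}
For every additive subgroup $K$ of the column alphabet $G_q^t$, a coset of
$K^n$ contains at most $|K|^{nh}$ members of $\mathcal E_n$
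(Lemma~\ref{lem:coset}).  The proof sees only the size of $K$, which is why
no field is needed.

\paragraph{The Collision Count}
Let $M$ be a random generator matrix with $k\leq n(1-h)$ rows, and fix an
error $\mathbf e$.  The representations of $AM+\mathbf e$ as a center plus
an error correspond to the matrices $D$ with $\mathbf e+DM\in\mathcal E_n$.
At most $|K|^k$ matrices $D$ have column span $K$, and by the coset bound
each succeeds with probability at most $|K|^{-k}$.  The expected number of
representations is thus at most the number of subgroups, a constant.  Hence
some $M$ covers an inverse-polynomial fraction of the space
(Proposition~\ref{prop:partial}), and this is all that the final step
requires.

By comparison, \cite{li-shangguan-wei} shows that each target matrix is
covered with probability close to one.  For unrestricted codes, this is
done with Janson's inequality and a union of $t$ random sets.  For linear
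codes, it is done by estimating covariances over pairs of full-rank
coefficient matrices, after changes of basis adapted to the intersection of
their row spaces.  Both arguments use conditional type counts and Shearer's
inequality, and the smallest values of $t$ are quoted from earlier papers.
None of these steps is needed here.  The only results we quote are Jensen's
inequality and the textbook estimates \eqref{eq:type} and \eqref{eq:ball}.

The devices in the collision count are familiar in other settings.  Sorting
collisions by subgroups is standard for random abelian group codes
\cite{como-fagnani,sahebi-pradhan}.  Over fields, Mosheiff et al.\
\cite{mosheiff-et-al} showed that the entropies of the linear images of a
type decide whether it occurs in a random linear code.  Deducing a large
image from few collisions is the idea behind the leftover hash lemma
\cite{impagliazzo-levin-luby}.

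After the definitions and the lower bound in
Section~\ref{sec:preliminaries}, we prove the coset bound in
Section~\ref{sec:coset} and the three theorems in Section~\ref{sec:proof}.
Section~\ref{sec:conclusion} contains some final comments.

\section{Preliminaries}\label{sec:preliminaries}

Our notation is mostly that of \cite{elimelech-schwartz,li-shangguan-wei}.
The integers $q\geq2$ and $t\geq1$ are fixed, and
\[
Q:=q^t.
\]
The alphabet $G_q$ is a commutative ring with identity having $q$ elements;
the cases to keep in mind are $\Z/q\Z$ and $\F_q$.  Vectors are overlined,
and matrices are bold or uppercase.  We view a matrix in $G_q^{t\times n}$
as a sequence of $n$ columns from $G_q^t$, so there are $Q^n$ such
matrices.  For $K\subseteq G_q^t$, the set $K^n$ consists of the matrices
with all columns in $K$.

A code is a nonempty subset of $G_q^n$, and it is \emph{linear} if it is a
$G_q$-submodule.  Over $\F_q$ this is the usual notion, with
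$\dim C=\log_q|C|$.  A matrix $M\in G_q^{k\times n}$ generates the linear
code $\Row(M):=\{\overline aM:\overline a\in G_q^k\}$, which has at most
$q^k$ codewords.  For $k=0$ this is the zero code.

\paragraph{Covering Radius and Rate}
The objects in the main theorems are defined as follows.

\begin{definition}
The $t$-weight of a matrix in $G_q^{t\times n}$ is its number of nonzero
columns.  For a code $C\subseteq G_q^n$, let $C^t$ be the set of
$t\times n$ matrices with every row in $C$.  The $t$-th covering radius
$R_t(C)$ is the least $r$ such that each matrix in $G_q^{t\times n}$ can be
written as $\mathbf c+\mathbf e$, with a center $\mathbf c\in C^t$ and an
error $\mathbf e$ of $t$-weight at most $r$.
\end{definition}

\begin{definition}
For $\rho\in[0,1]$, put
\[
\kappa_t(\rho,q):=\liminf_{n\to\infty}\frac1n
\min\bigl\{\log_q|C|:\emptyset\neq C\subseteq G_q^n,\ R_t(C)\leq\rho n\bigr\}.
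\]
Taking $G_q=\F_q$ and minimizing only over linear codes defines
$\kappa_t^{\mathrm{Lin}}(\rho,q)$.
\end{definition}

The $t$-weight of $\mathbf v-\mathbf c$ counts the columns where
$\mathbf v$ and $\mathbf c$ disagree.  The choice of ring therefore has no
effect on $\kappa_t(\rho,q)$.

\paragraph{Type Classes and the Volume Bound}
Let $P$ be a probability distribution on a $Q$-element alphabet such that
all the numbers $nP(a)$ are integers.  Let $\mathcal T$ be the set of words
of length $n$ in which each letter $a$ appears exactly $nP(a)$ times.  Under
the product distribution $P^n$, we have
\cite[Theorems~11.1.2 and~11.1.3]{cover-thomas}
\begin{equation}\label{eq:type}
P^n(\mathcal T)\geq(n+1)^{-Q}.
\end{equation}
We also need the usual bound on the volume of a Hamming ball (see, e.g.,
\cite[Section~2]{elimelech-schwartz}):
\begin{equation}\label{eq:ball}
\sum_{0\leq j\leq\rho n}\binom nj(Q-1)^j\leq Q^{nH_Q(\rho)}
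\qquad(0\leq\rho\leq1-Q^{-1}).
\end{equation}
The left-hand side counts the errors of $t$-weight at most $\rho n$.  A code
with $R_t(C)\leq\rho n$ must thus have $|C|^tQ^{nH_Q(\rho)}\geq Q^n$, which
is the sphere-covering bound
\begin{equation}\label{eq:lower}
\log_q|C|\geq n\bigl(1-H_Q(\rho)\bigr)
\qquad(0\leq\rho\leq1-Q^{-1}).
\end{equation}

\section{A Coset Bound for the Balanced Error Family}\label{sec:coset}

Let $b$ be an integer with $1\leq b\leq n/Q$.  As in
\cite[Section~III]{li-shangguan-wei}, let
$\mathcal E_n\subseteq G_q^{t\times n}$ consist of the matrices that have
exactly $b$ columns equal to $\overline a$ for each nonzero
$\overline a\in G_q^t$.  Put
\[
p:=\frac bn,\qquad
\beta:=1-Qp\geq0,\qquad
\theta:=(Q-1)p,\qquad
h:=H_Q(\theta)\leq1.
\]
The members of $\mathcal E_n$ have $t$-weight $\theta n$.  They form the
type class of the distribution $P$ on $G_q^t$ that gives mass $p$ to each
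nonzero vector and mass $\beta+p=1-\theta$ to $\overline0$.  In particular,
\begin{equation}\label{eq:point-mass}
P^n(\mathbf e)=(1-\theta)^{(1-\theta)n}p^{\theta n}=Q^{-nh}
\qquad(\mathbf e\in\mathcal E_n),
\end{equation}
and so \eqref{eq:type} gives
\begin{equation}\label{eq:size}
|\mathcal E_n|\geq(n+1)^{-Q}Q^{nh}.
\end{equation}

\begin{lemma}\label{lem:coset}
If $K$ is an additive subgroup of $G_q^t$ and $\mathbf e\in\mathcal E_n$,
then
\[
\bigl|\mathcal E_n\cap(\mathbf e+K^n)\bigr|\leq|K|^{nh}.
\]
\end{lemma}

\begin{proof}
Write $|K|=Q^s$ with $s\in[0,1]$, and put $x:=pQ^s$.  Under $P$, the
subgroup $K$ has mass $\beta+x$, and each of its other cosets has mass $x$.
Exactly $n(\beta+x)$ columns of $\mathbf e$ lie in $K$.  Multiplying over
the columns, we get
\[
P^n(\mathbf e+K^n)=(\beta+x)^{n(\beta+x)}\,x^{n(1-\beta-x)}=Q^{-n\varphi(s)},
\]
where
\[
\varphi(s):=-(\beta+x)\log_Q(\beta+x)-(1-\beta-x)\log_Qx .
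\]
Now let $s$ vary over the real interval $[0,1]$, keeping $x=pQ^s$.  At the
endpoints, $x=p$ and $x=1-\beta$, so $\varphi(0)=h$ and $\varphi(1)=0$.
Since $dx/ds=x\ln Q$,
\[
\varphi'(s)=-(1-\beta)-x\ln\frac{\beta+x}{x}
=-(1-\beta)-\int_0^\beta\frac{x}{x+y}\,dy .
\]
The integrand is nondecreasing in $x$, hence in $s$.  Thus $\varphi$ is
concave, and $\varphi(s)\geq(1-s)h$.  It follows that
\[
P^n(\mathbf e+K^n)\leq Q^{-n(1-s)h}=|K|^{nh}Q^{-nh}.
\]
By \eqref{eq:point-mass}, a set of this mass contains at most $|K|^{nh}$
members of $\mathcal E_n$.
\end{proof}

\section{The Linear and Unrestricted Cases}\label{sec:proof}

We keep the notation of Section~\ref{sec:coset}.  For a linear code $C$,
denote the set of uncovered target matrices and its density by
\[
\mathcal U(C):=G_q^{t\times n}\setminus(C^t+\mathcal E_n),
\qquad
u(C):=\frac{|\mathcal U(C)|}{Q^n}.
\]
If $u(C)=0$, then $R_t(C)\leq\theta n$.

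\subsection{Random Linear Codes Cover Many Target Matrices}

\begin{proposition}\label{prop:partial}
Put $\delta:=Q^{-1}(2n+2)^{-Q}$.  Some linear code $C\subseteq G_q^n$
satisfies $\log_q|C|\leq n(1-h)$ and $u(C)\leq1-\delta$.
\end{proposition}

\begin{proof}
Let $k:=\lfloor n(1-h)\rfloor$, draw $M\in G_q^{k\times n}$ uniformly at
random, and let $C:=\Row(M)$.  Then $\log_q|C|\leq k$ and
$C^t=\{AM:A\in G_q^{t\times k}\}$.  For $\mathbf e\in\mathcal E_n$, define
\[
N_{\mathbf e}:=
\bigl|\{D\in G_q^{t\times k}:\mathbf e+DM\in\mathcal E_n\}\bigr|.
\]
The choice $D=\mathbf 0$ shows that $N_{\mathbf e}\geq1$.

Fix $D$, and let $K:=\{D\overline m:\overline m\in G_q^k\}$ be its column
span, an additive subgroup of $G_q^t$.  A homomorphism of finite groups
maps a uniform element to a uniform element of its image, and the columns
of $M$ are independent.  Hence $DM$ is uniform on $K^n$, and
Lemma~\ref{lem:coset} gives
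\[
\Prob[\mathbf e+DM\in\mathcal E_n]
=\frac{|\mathcal E_n\cap(\mathbf e+K^n)|}{|K|^n}
\leq|K|^{-n(1-h)}\leq|K|^{-k}.
\]
At most $|K|^k$ matrices $D$ have column span $K$, because their $k$
columns must lie in $K$.  Each subgroup therefore contributes at most $1$
to $\Exp[N_{\mathbf e}]$.  As $G_q^t$ has only $2^Q$ subsets,
\[
\Exp[N_{\mathbf e}]\leq2^Q.
\]

Consider the map $(A,\mathbf e)\mapsto AM+\mathbf e$ from
$G_q^{t\times k}\times\mathcal E_n$ onto $C^t+\mathcal E_n$.  The fiber
through $(A,\mathbf e)$ consists of the pairs $(A-D,\mathbf e+DM)$ with
$\mathbf e+DM\in\mathcal E_n$, so it has $N_{\mathbf e}$ elements.  Summing
$1/N_{\mathbf e}$ over all pairs $(A,\mathbf e)$ thus counts each fiber
once.  By Jensen's inequality, \eqref{eq:size}, and $k\geq n(1-h)-1$,
\[
\Exp\bigl[|C^t+\mathcal E_n|\bigr]
=Q^k\sum_{\mathbf e\in\mathcal E_n}\Exp\left[\frac1{N_{\mathbf e}}\right]
\geq\frac{Q^k|\mathcal E_n|}{2^Q}
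\geq\frac{Q^{n-1}}{(2n+2)^Q}=\delta Q^n.
\]
Any $M$ for which $|C^t+\mathcal E_n|$ is at least its mean gives the
required code.
\end{proof}

\subsection{Alteration and Proof of the Main Theorems}

The next lemma is the averaging step of Cohen and Frankl
\cite[Lemma~1]{Cohen85}, in the matrix form used in
\cite{elimelech-firer-schwartz} and \cite[Lemma~10]{li-shangguan-wei}.  We
repeat its proof, which is the same over a ring.

\begin{lemma}\label{lem:squaring}
For each linear code $C\subseteq G_q^n$, there is a linear code $C'$ with
$|C'|\leq q^t|C|$ and $u(C')\leq u(C)^2$.
\end{lemma}

\begin{proof}
Draw $Y\in G_q^{t\times n}$ uniformly and let $C':=C+\Row(Y)$, so that
$|C'|\leq q^t|C|$.  Since $(C')^t\supseteq C^t\cup(C^t+Y)$, a matrix
$\mathbf v$ can lie in $\mathcal U(C')$ only if both $\mathbf v$ and
$\mathbf v-Y$ lie in $\mathcal U(C)$.  For fixed $\mathbf v$, the second
event has probability $u(C)$.  Hence $\Exp[u(C')]\leq u(C)^2$, and some $Y$
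is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $n\geq(Q-1)/\rho$ and take $b:=\lfloor\rho n/(Q-1)\rfloor$.  Then
$1\leq b\leq n/Q$ and $0\leq\rho-\theta<Q/n$.  Since $H_Q$ is
differentiable at $\rho\in(0,1)$, we have $nh=nH_Q(\rho)+O(1)$.

Starting from the code of Proposition~\ref{prop:partial}, apply
Lemma~\ref{lem:squaring}
\[
\ell:=\bigl\lceil\log_2\bigl(\delta^{-1}n\ln Q\bigr)\bigr\rceil=O(\log n)
\]
times.  The resulting linear code $C$ has
\[
u(C)\leq(1-\delta)^{2^\ell}<\exp(-\delta2^\ell)\leq Q^{-n},
\]
so $\mathcal U(C)$ is empty and $R_t(C)\leq\theta n\leq\rho n$.  Its size
satisfies
\[
\log_q|C|\leq n(1-h)+t\ell=n\bigl(1-H_Q(\rho)\bigr)+O(\log n).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general-rate}
and~\ref{thm:linear-rate}]
Use $G_q=\Z/q\Z$ for $\kappa_t$ and $G_q=\F_q$ for
$\kappa_t^{\mathrm{Lin}}$.  For $0\leq\rho\leq1-Q^{-1}$, both rates are at
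least $1-H_Q(\rho)$ by \eqref{eq:lower}.  This value is attained by the
codes of Theorem~\ref{thm:ring} if $\rho>0$, and by $C=G_q^n$ if $\rho=0$.
In particular, both rates vanish at $\rho=1-Q^{-1}$, where $H_Q(\rho)=1$.
Being nonnegative and nonincreasing in $\rho$, they vanish for all larger
$\rho$ as well.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

One construction gives both theorems of Li, Shangguan, and Wei, for all
$t\geq1$ and all large lengths.  It also gives slightly more.  Every finite
abelian group is the additive group of a product of rings $\Z/m\Z$.  By
Theorem~\ref{thm:ring}, the optimal rate over any abelian group $G_q$ is
therefore reached by subgroups of $G_q^n$, with an excess rate of
$O(n^{-1}\log n)$.

Proposition~\ref{prop:partial} uses the error family only through its size
\eqref{eq:size} and Lemma~\ref{lem:coset}.  Size and symmetry alone would
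not be enough.  Over $\F_q$ with $t\geq2$, the matrices of rank at most one
form a family of size at least $q^n$ that is preserved by invertible row
and column operations, and the volume bound for this family permits rate
$1-1/t$.  Yet its translates by $C^t$ miss every matrix having two rows
that are linearly independent modulo $C$, so a linear code needs dimension
at least $n-1$ to cover the space.

Like the earlier proofs, ours is an existence argument.  It does not
address the problem of explicit constructions raised in
\cite{li-shangguan-wei}.

\end{document}
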